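\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\Tl}{T^{\log}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\im}{Im}

\title[The geometric bounding problem]{The geometric bounding problem for complex hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

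\begin{document}

\begin{abstract}
For every $n\geq 2$, we exhibit infinitely many closed manifolds modelled on the Heisenberg group which are not the cusp cross-section of any one-cusped complex hyperbolic $n$-manifold. This answers the complex hyperbolic form of a question of Farrell and Zdravkovska in all dimensions. The obstructions are explicit rational invariants of the fundamental group of a cusp, whose sums over all cusps are integers. For nilmanifolds they give a congruence governed by the denominator of $\zeta(1-n)$, which is the strongest that the integrality of Chern numbers can give.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Farrell and Zdravkovska \cite{FZ} asked whether every closed flat manifold is the cusp cross-section of a real hyperbolic manifold with a single cusp. Long and Reid \cite{LR} showed that the answer is no: in dimension three, such a cross-section must have integral $\eta$-invariant.

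The same problem arises for complex hyperbolic manifolds. Throughout, this term means a quotient of the unit ball in $\C^n$, $n\geq2$, by a torsion-free lattice in $\mathrm{PU}(n,1)$. The cusp cross-sections are then closed $(2n-1)$-manifolds modelled on the Heisenberg group with unitary holonomy. We call them \emph{Heisenberg manifolds}. One says that a Heisenberg manifold \emph{bounds geometrically} if it is diffeomorphic to the cusp cross-section of a one-cusped complex hyperbolic manifold.

\begin{question}\label{q:main}
Let $n\geq 2$. Does every Heisenberg manifold of dimension $2n-1$ bound geometrically? If not, what are the obstructions?
\end{question}

For $n=2$ the answer is negative; see Kamishima \cite{Kam} and Deraux--Stover \cite[\S1.3]{DS}. In this paper we give a negative answer for every $n$, by means of invariants that can be computed from the fundamental group.

\subsection{Main results}

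\begin{theorem}\label{t:main}
For every $n\geq2$, there are infinitely many pairwise non-homeomorphic Heisenberg manifolds of dimension $2n-1$ which do not bound geometrically. They can be chosen to be nilmanifolds if $n$ is even, and to have holonomy of order two if $n$ is odd.
\end{theorem}

In Section \ref{s:heis} we attach rational numbers $\delta_1(N),\dots,\delta_n(N)$ to every Heisenberg manifold $N$ of dimension $2n-1$, with no restriction on its holonomy. They are finite sums and depend only on $\pi_1(N)$. They play the role of the $\eta$-invariant in \cite{LR}.

\begin{theorem}\label{t:defect}
Let $M$ be a complex hyperbolic $n$-manifold with cusp cross-sections $N_1,\dots,N_s$. Then
\[\delta_k(N_1)+\dots+\delta_k(N_s)\in\Z\qquad\text{for }1\leq k\leq n.\]
\end{theorem}

We make this explicit in two cases. A Heisenberg nilmanifold $N$ is a circle bundle over a torus of dimension $2n-2$, whose Euler class is a non-degenerate integral alternating form. The absolute value of its Pfaffian is the \emph{degree} $d(N)$. Every positive integer occurs, and the quotient by the standard integral Heisenberg group has degree one. Let $B_n$ be the $n$th Bernoulli number, so that $\zeta(1-n)=-B_n/n$, and put
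\[
m_n=\gcd_{1\leq k\leq n}\binom{n+1}{k}=
\begin{cases}p&\text{if $n+1$ is a power of a prime $p$,}\\ 1&\text{otherwise.}\end{cases}
\]
Let $b_n$ be the denominator of $m_nB_n/n$. It equals $1$ for odd $n$ and is divisible by $4$ for even $n$. The first values are:
\[
\begin{array}{c|cccccccc}
n&2&4&6&8&10&12&14&16\\ \hline
b_n&4&24&36&80&12&2520&12&480
\end{array}
\]
We write $e(M)$ for the Euler characteristic of $M$.

\begin{theorem}\label{t:nil}
Suppose that all the cusp cross-sections $N_i$ of a complex hyperbolic $n$-manifold $M$ are nilmanifolds. Then $d=\sum_i d(N_i)$ and $e=e(M)$ satisfy
\begin{equation}\label{e:cong}
d\equiv0\pmod{b_n},\qquad \frac{e}{n+1}+\zeta(1-n)\,d\in\Z.
\end{equation}
\end{theorem}

Thus the standard Heisenberg nilmanifold never bounds geometrically when $n$ is even. For example, if it is the cross-section of every cusp of a complex hyperbolic $12$-manifold, then the number of cusps is a multiple of $2520$.

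For odd $n$ we use Heisenberg manifolds of \emph{reflection type}, meaning that the holonomy group is generated by a complex reflection of order two. Such a manifold has an integer invariant $r(N)\geq0$, defined in \S\ref{ss:compute}, and every positive multiple of $4$ occurs. For a nilmanifold we set $r(N)=0$.

\begin{theorem}\label{t:refl}
Let $n\geq3$ be odd. Suppose that each cusp cross-section $N_i$ of a complex hyperbolic $n$-manifold is a nilmanifold or is of reflection type. Then $\sum_i r(N_i)$ is divisible by $8$. If $n+1$ is not a power of $2$, it is divisible by $2^{3+v_2(n-1)}$, where $v_2$ is the $2$-adic valuation.
\end{theorem}

In the setting of Theorem \ref{t:nil}, the toroidal compactification of $M$ is smooth. We will see that its Chern numbers are obtained from the following formal rules, in which $h$ and $x$ have degree one:
\begin{equation}\label{e:formal}
\begin{gathered}
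c=(1+h)^{n+1}(1+x),\qquad hx=0,\\
\int h^n=\frac{e}{n+1},\qquad \int x^n=(-1)^{n-1}(n-1)!\,d.
\end{gathered}
\end{equation}
Our last result says that complex cobordism imposes no further congruence on $e$ and $d$.

\begin{theorem}\label{t:sharp}
If the integers $e$ and $d$ satisfy \eqref{e:cong}, then the numbers defined by \eqref{e:formal} are the Chern numbers of a closed stably almost complex manifold of real dimension $2n$.
\end{theorem}

We obtain necessary conditions only, and construct no one-cusped manifolds. For odd $n$, our invariants vanish on nilmanifolds, and we do not decide which of these bound geometrically.

\subsection{Previous and related work}

The earlier obstructions that we know of, for arbitrary lattices, concern $n=2$. Kamishima \cite{Kam} treated cross-sections with non-trivial holonomy, and there is unpublished work of Neumann and Reid. Deraux and Stover \cite[Corollary 2.2]{DS} deduced from Noether's formula that a nilmanifold which bounds geometrically has degree divisible by $4$. This is the one-cusped case of Theorem \ref{t:nil} for $n=2$, and our argument extends theirs. They also realized every odd multiple of $12$.

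In higher dimensions, Stover \cite{Sto} proved that one-cusped \emph{arithmetic} quotients exist in only finitely many dimensions. We make no arithmeticity assumption. A different problem, in which further cusps are allowed, is studied by McReynolds \cite{McR} and Paupert--Sell \cite{PS}.

The idea that a cusp contributes a zeta value to the Riemann--Roch formula goes back to Hirzebruch \cite{Hir} and was developed by Satake and Ogata \cite{SO}. Bernoulli numbers also appear in the $e$-invariants of Heisenberg nilmanifolds computed by Deninger and Singhof \cite{DeS}. The proportionality principle that we use is Mumford's \cite{Mum}. We include a short proof which covers non-arithmetic lattices and cusps with holonomy.

\subsection{Strategy of proof}

There are three steps.
\begin{itemize}
\item We compactify $M$ to a complex orbifold by adding finite quotients of abelian varieties. The logarithmic tangent bundle is flat near the boundary. Each characteristic number therefore splits into an interior term, proportional to the same number for $\PP^n$, and a boundary term.
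\item The boundary terms in the Riemann--Roch formula are integrals of powers of the normal class over abelian varieties. This class is the commutator pairing of the cusp group, so these terms are topological invariants of the cusp.
\item We use bundles whose Euler characteristic on $\PP^n$ is zero. The volume of $M$ then drops out, and the sum of the boundary terms must be an integer.
\end{itemize}

\subsection{Organization of the paper}

Section \ref{s:heis} defines the invariants and computes them in the two cases above. Section \ref{s:tor} describes the compactification and the splitting of its characteristic numbers. Section \ref{s:rr} contains the Riemann--Roch computation, and the theorems are deduced in Section \ref{s:proofs}.

\section{Heisenberg manifolds}\label{s:heis}

\subsection{Cusp groups}

Let $V=\C^{n-1}$, with its standard Hermitian product $\langle\,,\rangle$, linear in the first variable. We use the Siegel model of the ball,
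\[\{(v,w)\in V\times\C\ :\ u>0\},\qquad u=\im w-|v|^2.\]
For $A\in \mathrm U(n-1)$, $b\in V$ and $t\in\R$, the map
\[\gamma(A,b,t):(v,w)\longmapsto\big(Av+b,\ w+2i\langle Av,b\rangle+i|b|^2+t\big)\]
is an isometry preserving $u$. These maps form a group $P$. Those with $A=1$ form the Heisenberg group, and the vertical translations $\gamma(1,0,t)$ are central in $P$.

A \emph{cusp group} is a discrete torsion-free subgroup $\Lambda\subset P$ such that $N=\Lambda\backslash\{u=1\}$ is compact. The manifolds $N$ so obtained are the Heisenberg manifolds. Each end of a complex hyperbolic manifold has a neighbourhood of the form $\Lambda\backslash\{u>u_0\}$ for a cusp group $\Lambda$; see \cite[\S2]{BT}.

Let $\Lambda_0$ be the intersection of $\Lambda$ with the Heisenberg group. By Auslander's theorem (\cite{Aus}, \cite[Chapter 2]{Dek}), it has finite index in $\Lambda$ and is the unique maximal normal nilpotent subgroup. The finite group $F=\Lambda/\Lambda_0\subset \mathrm U(n-1)$ is the \emph{holonomy group}. It is trivial exactly when $N$ is a nilmanifold.

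The centre of $\Lambda_0$ consists of its vertical translations. It is generated by $z=\gamma(1,0,t_0)$ with $t_0>0$, and $L=\Lambda_0/\langle z\rangle$ is a lattice in $V$. If $\gamma,\gamma'\in\Lambda_0$ have images $b,b'\in L$, then
\begin{equation}\label{e:comm}
\gamma\gamma'=z^{\omega(b,b')}\gamma'\gamma,\qquad \omega(b,b')=\frac{4}{t_0}\im\langle b,b'\rangle.
\end{equation}
Hence $\omega$ is an integral symplectic form on $L$. We put $d(\Lambda)=|\Pf(\omega|_L)|$.

\subsection{The defect of a cusp}

The quotient $\overline\Lambda=\Lambda/\langle z\rangle$ is a crystallographic group on $V$ with translation lattice $L$. Let $\cT$ be the finite set of its non-trivial elements of finite order, taken up to conjugation by $L$. To $g\in\cT$ we attach the following data.
\begin{itemize}
\item Its linear part $A_g\in F$, and the complex dimension $f_g$ of the fixed space $V^{A_g}$.
\item The integer $d_g=|\Pf(\omega|_{L^{A_g}})|$, with $d_g=1$ if $f_g=0$.
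\item The root of unity $\lambda_g=e^{2\pi ij/m}$, where $m$ is the order of $g$ and $\gamma^m=z^j$ for a lift $\gamma\in\Lambda$ of $g$.
\end{itemize}
The number $\lambda_g$ does not depend on the lift. It differs from $1$, since otherwise $\gamma z^{-j/m}$ would be a non-trivial torsion element of $\Lambda$. For $\lambda\neq1$ put
\[\Phi_f(\lambda)=\frac{d^f}{dt^f}\Big|_{t=0}\ \frac1{1-\lambda^{-1}e^t}\ \in\Q(\lambda).\]

\begin{definition}\label{d:defect}
Let $\rho$ be an algebraic representation of $\mathrm{GL}_n(\C)$. The defect of $\Lambda$ with respect to $\rho$ is
\[
\delta_\rho(\Lambda)=\frac1{|F|}\left(\dim(\rho)\,\zeta(1-n)\,d(\Lambda)+\sum_{g\in\cT}\frac{\tr\rho(1\oplus A_g)\;d_g\,\Phi_{f_g}(\lambda_g)}{\prod_{\mu\neq1}(1-\mu^{-1})}\right),
\]
where $\mu$ runs over the eigenvalues of $A_g$, with multiplicity. We write $\delta_k$ for the defect with respect to $\rho_k=\bigwedge^k(\mathbf 1\oplus\mathrm{std}^\vee)$.
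\end{definition}

The characters of the $\rho_k$ are given by
\begin{equation}\label{e:char}
\sum_k \tr\rho_k(1\oplus A)\,y^k=(1+y)^2\det(1+yA^{-1}).
\end{equation}

\begin{proposition}\label{p:invariance}
The number $\delta_\rho(\Lambda)$ is rational and depends only on $\rho$ and the abstract group $\Lambda$.
\end{proposition}

\begin{proof}
The order of each $g\in\cT$ divides $|F|$. Let $a$ be prime to $|F|$. Then $g\mapsto g^a$ permutes $\cT$, preserves $f_g$ and $d_g$, and raises $\lambda_g$ and the eigenvalues of $A_g$ to the power $a$. The character of $\rho$ is a Laurent polynomial in the eigenvalues with integer coefficients. The Galois group of the $|F|$th cyclotomic field therefore permutes the terms of the sum, and $\delta_\rho(\Lambda)\in\Q$.

Let $\varphi:\Lambda\to\Lambda'$ be an isomorphism of cusp groups. It maps $\Lambda_0$ onto $\Lambda_0'$, so $\varphi(z)=(z')^{\epsilon}$ with $\epsilon=\pm1$. It induces compatible bijections $F\to F'$, $L\to L'$ and $\cT\to\cT'$, and $\varphi^*\omega'=\epsilon\omega$ by \eqref{e:comm}. Hence it preserves $d$, $f_g$ and $d_g$, and $\lambda_{\varphi(g)}=\lambda_g^{\epsilon}$.

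It remains to compare the eigenvalues. Write $L\otimes\C=V\oplus\overline V$. The two summands are orthogonal for the Hermitian form $i\omega(\xi,\bar\eta)$. This form is definite on each of them, with opposite signs, and the sign on $V$ is the same for all cusp groups. So the multiplicities of $\mu$ and $\bar\mu$ as eigenvalues of $A_g$ on $V$ are the two indices of inertia of this form on the $\mu$-eigenspace of $A_g$ in $L\otimes\C$. It follows that the eigenvalues of $A_{\varphi(g)}$ are the $\epsilon$th powers of those of $A_g$.

Thus $\delta_\rho(\Lambda')$ equals $\delta_\rho(\Lambda)$ or its complex conjugate. Since it is rational, the two are equal.
\end{proof}

From now on we also write $\delta_k(N)$ and $d(N)$.

\subsection{Nilmanifolds and manifolds of reflection type}\label{ss:compute}

If $N$ is a nilmanifold, then $\cT$ is empty and
\begin{equation}\label{e:nil}
\delta_k(N)=\binom{n+1}{k}\zeta(1-n)\,d(N).
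\end{equation}
Every degree occurs. Indeed, fix $t_0$ and choose a lattice $L\subset V$ on which $\omega$ is integral with the desired Pfaffian. Let $\Lambda$ be generated by $z$ and by the elements $\gamma(1,b,0)$, with $b$ in a basis of $L$. By \eqref{e:comm}, this is a cusp group with $\Lambda/\langle z\rangle=L$.

Suppose next that $N$ is of reflection type. Then $F=\{1,\sigma\}$, where $\sigma$ has eigenvalues $-1,1,\dots,1$. Define
\[r(N)=|\cT|\cdot|\Pf(\omega|_{L^\sigma})|.\]
By the proof of Proposition \ref{p:invariance}, the property of being of reflection type and the number $r(N)$ depend only on $\pi_1(N)$.

\begin{lemma}\label{l:refl}
Let $n\geq3$ be odd and let $N$ be of reflection type. Write $(1+y)^n(1-y)=\sum_k a_ky^k$. Then
\[\delta_k(N)=a_k\,\frac{(1-2^{n-1})B_{n-1}}{4(n-1)}\,r(N).\]
\end{lemma}

\begin{proof}
We have $\zeta(1-n)=0$. Each $g\in\cT$ has order two, so $A_g=\sigma$, $f_g=n-2$ and $\lambda_g=-1$. By \eqref{e:char}, $\tr\rho_k(1\oplus\sigma)=a_k$. Definition \ref{d:defect} gives $\delta_k(N)=\frac14a_k\,r(N)\,\Phi_{n-2}(-1)$. Finally,
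\[\frac1{1+e^t}=\frac1{e^t-1}-\frac2{e^{2t}-1}=\sum_{j\geq1}(1-2^j)B_j\frac{t^{j-1}}{j!},\]
so $\Phi_{n-2}(-1)=(1-2^{n-1})B_{n-1}/(n-1)$.
\end{proof}

\begin{lemma}\label{l:examples}
For all $n\geq3$ and $\ell\geq1$, there is a Heisenberg manifold $N_\ell$ of reflection type and of dimension $2n-1$ with $r(N_\ell)=4\ell$.
\end{lemma}

\begin{proof}
Fix $t_0$, write $V=\C\oplus V'$, and let $\sigma=(-1)\oplus1$. Choose a lattice $L_1\subset\C$ on which $\omega$ takes even integer values. As above, choose a lattice $\Lambda'$ of degree $\ell$ in the Heisenberg group of $V'$, with centre $\langle z\rangle$. Let $L'$ be its image in $V'$. Put
\[\tau_b=\gamma(1,b,0)\quad(b\in L_1),\qquad \iota=\gamma(\sigma,0,t_0/2).\]
These elements commute with $\Lambda'$ and satisfy
\[\tau_b\tau_{b'}=\tau_{b+b'}z^{\omega(b,b')/2},\qquad \iota\tau_b\iota^{-1}=\tau_{-b},\qquad \iota^2=z.\]
Hence the elements $\tau_b\gamma'$ and $\tau_b\iota\gamma'$, with $b\in L_1$ and $\gamma'\in\Lambda'$, form a discrete cocompact subgroup $\Lambda\subset P$. Its vertical translations are the powers of $z$.

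Elements of the first kind lie in the Heisenberg group, which is torsion-free. An element of the second kind has square $z(\gamma')^2$. This lies in the Heisenberg group and is non-trivial: either its image in $L'$ is non-zero, or it is an odd power of $z$. So $\Lambda$ is a cusp group.

We have $\overline\Lambda=(L_1\rtimes\{\pm1\})\times L'$. Therefore $\cT$ is in bijection with $L_1/2L_1$, and $L^\sigma=L'$. This gives $r=4\ell$.
\end{proof}

\section{Ball quotients and toroidal compactifications}\label{s:tor}

Let $M$ be a complex hyperbolic $n$-manifold, with cusp groups $\Lambda_1,\dots,\Lambda_s$ and holonomy groups $F_1,\dots,F_s$. We drop the index when discussing a single cusp.

\subsection{Toroidal compactification}

We recall the standard construction; compare \cite[\S2]{BT}. The function $q=e^{2\pi iw/t_0}$ identifies $\langle z\rangle\backslash\{u>u_0\}$ with
\[\big\{(v,q)\in V\times\C\ :\ 0<|q|\,e^{2\pi|v|^2/t_0}<e^{-2\pi u_0/t_0}\big\}.\]
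The action of $\overline\Lambda$ extends to $V\times\C$ and is linear in $q$. The quotient of $V\times\C$ by $L$ is thus a holomorphic line bundle $\nu$ on the torus $Y=V/L$. The space $\Lambda_0\backslash\{u>u_0\}$ is the complement of the zero section in a disc bundle $U\subset\nu$. The group $F$ acts on $U$, and it acts freely on $U\setminus Y$.

Gluing the orbifolds $U_i/F_i$ to $M$ gives a compact complex orbifold $X$, with boundary divisor $D=\bigsqcup_i Y_i/F_i$. Bundles and integrals on $X$ are understood in the orbifold sense.

The next lemma rests on the identification of the normal class of the boundary with the commutator pairing. For unitary Shimura varieties, see \cite[\S3.3]{GT}.

\begin{lemma}\label{l:boundary}
\begin{enumerate}
\item We have $\int_Y(-c_1(\nu))^{n-1}=(n-1)!\,d(\Lambda)$.
\item The pairs $(a,Z)$, with $1\neq a\in F$ and $Z$ a connected component of $U^a$, are in bijection with $\cT$. For the pair attached to $g$, we have $a=A_g$, and $Z$ is a translate of the subtorus $V^{A_g}/L^{A_g}$ of $Y$. The element $a$ acts on $\nu|_Z$ by $\lambda_g$, and
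\[\int_Z(-c_1(\nu))^{f_g}=f_g!\,d_g.\]
\end{enumerate}
\end{lemma}

\begin{proof}
The invariant function $|q|^2e^{4\pi|v|^2/t_0}$ is a Hermitian metric on $\nu$. Its Chern form is $-\frac{2i}{t_0}\sum_j dv_j\wedge d\bar v_j$. So $-c_1(\nu)$ is represented by a positive constant form, which equals $\omega$ up to sign. Both integral formulas follow.

A fixed point of $a\neq1$ lies in $Y$. A lift $v\in V$ of it is fixed by a unique $g\in\overline\Lambda$ with linear part $a$. This $g$ has finite order, and changing the lift conjugates $g$ by $L$. Conversely, an element $g$ of finite order fixes an affine subspace parallel to $V^{A_g}$. This gives the bijection.

If $g$ fixes $v$, then a lift $\gamma\in\Lambda$ acts on the line $\{v\}\times\C$ by a real translation $w\mapsto w+t$. If $\gamma^m=z^j$, then $mt=jt_0$. Hence $\gamma$ multiplies $q$ by $\lambda_g$.
\end{proof}

\subsection{The logarithmic tangent bundle}\label{ss:flat}

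Let $\Tl=T_X(-\log D)$. In the coordinates $(v,q)$ it has the frame $q\partial_q,\partial_{v_1},\dots,\partial_{v_{n-1}}$. Consider the vector fields
\[\xi_0=\partial_w=\frac{2\pi i}{t_0}\,q\partial_q,\qquad \xi_j=\partial_{v_j}+2i\bar v_j\,\partial_w\quad(1\leq j\leq n-1).\]
They form a smooth frame of $\Tl$, also along $q=0$. The map $\gamma(A,b,t)$ transforms this frame by the constant matrix $1\oplus A$. Declaring the frame parallel therefore defines a flat connection $\nabla^0$ on $\Tl$ over each $U/F$.

The dilations $(v,w)\mapsto(cv,c^2w)$, $c>0$, are isometries of the Siegel domain. They multiply each $\xi_j$ by a constant, so they preserve $\nabla^0$ as well.

\subsection{Splitting of characteristic numbers}

Put
\[\kappa=\frac{e(M)}{n+1},\qquad x=c_1(\cO_X(D)).\]
For neat arithmetic lattices, part (1) below is a case of Mumford's theorem \cite{Mum}.

\begin{proposition}\label{p:split}
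\begin{enumerate}
\item For every polynomial $Q$ of weighted degree $n$ in the Chern classes,
\[\int_XQ(\Tl)=\kappa\int_{\PP^n}Q(T_{\PP^n}).\]
\item In $H^*(X,\C)$ we have $c(T_X)=c(\Tl)(1+x)$, and $x\,c_j(\Tl)=0$ for all $j\geq1$.
\item We have $\displaystyle\int_Xx^n=(-1)^{n-1}(n-1)!\sum_i\frac{d(\Lambda_i)}{|F_i|}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\nabla$ be the Chern connection of the complex hyperbolic metric on $T_M$. Fix a smooth function $\phi$ which is $0$ on $(0,1]$ and $1$ on $[2,\infty)$. For large $R$, define a connection $\nabla^R$ on $\Tl$ by taking $\nabla$ outside the cusp neighbourhoods and
\[(1-\phi(u/R))\,\nabla+\phi(u/R)\,\nabla^0\]
inside them. The characteristic form $Q(\nabla^R)$ vanishes where $u\geq2R$. It equals $Q(\nabla)$ away from the regions $u\geq R$.

On the Siegel domain, the displayed connections are $P$-invariant, and the dilations carry them to one another as $R$ varies. Since $P$ is transitive on each level set of $u$, the pointwise norm of $Q(\nabla^R)$ on the collars $R\leq u\leq2R$ is bounded independently of $R$. The volume of these collars in $M$ tends to zero. Letting $R\to\infty$, we obtain
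\[\int_XQ(\Tl)=\int_MQ(\nabla).\]
With suitable normalizations, the curvature tensors of the ball and of $\PP^n$ at a point differ only by sign. The right side is therefore $C\int_{\PP^n}Q(T_{\PP^n})$, with $C$ independent of $Q$.

To find $C$, take $Q=c_n$. The section $i\xi_0$ of $\Tl$ is well defined and nowhere zero near $D$. As a real vector field it is a positive multiple of $\partial/\partial(\im w)$, so it points towards the cusps. The Poincar\'e--Hopf theorem on a compact core of $M$ gives $\int_Xc_n(\Tl)=e(M)$. Since $e(\PP^n)=n+1$, we get $C=\kappa$.

(2) Fix $R$, and let $W$ be the union of $D$ and the regions $u>2R$. Over $W$, the fields $\xi_1,\dots,\xi_{n-1}$ span a smooth subbundle $H$ of both $\Tl$ and $T_X$, and
\[\Tl=H\oplus\langle q\partial_q\rangle,\qquad T_X=H\oplus\langle\partial_q\rangle.\]
The connection $\nabla^0$ preserves $H$, and $q\partial_q$ is parallel. The line bundle $\langle\partial_q\rangle$ is $\cO_X(D)|_W$, with canonical section $q\partial_q$.

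Choose a connection on $\cO_X(D)$ for which the canonical section is parallel outside a compact subset of $W$. Its direct sum with $\nabla^0|_H$ glues with $\nabla^R$ to a connection on $T_X$. The Chern form representing $x$ is supported in $W$, where $\nabla^R$ is flat. Both identities now hold for the Chern forms.

(3) The class $x$ is Poincar\'e dual to $D$ and pulls back to $c_1(\nu_i)$ on $Y_i$. Apply Lemma \ref{l:boundary}(1).
\end{proof}

When all the $F_i$ are trivial, $X$ is a manifold, and Proposition \ref{p:split} says that its Chern numbers are given by \eqref{e:formal}.

\section{Riemann--Roch with boundary corrections}\label{s:rr}

We use Kawasaki's Riemann--Roch theorem \cite{Kaw}. For our orbifold $X$, which is a manifold outside the global quotients $U_i/F_i$, it reads as follows. If $E$ is a holomorphic orbifold vector bundle, then the integer $\chi(X,E)$ equals
\begin{equation}\label{e:kawasaki}
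\int_X\ch(E)\Td(T_X)+\sum_i\frac1{|F_i|}\sum_{1\neq a\in F_i}\ \sum_{Z\subset U_i^a}\int_Z\frac{\ch_a(E|_Z)\Td(T_Z)}{\prod_j(1-\mu_j^{-1}e^{-x_j})}.
\end{equation}
Here $Z$ runs over the components of the fixed locus, and $\ch_a$ is the equivariant Chern character. The $x_j$ are the Chern roots of the normal bundle of $Z$ in $U_i$, and the $\mu_j$ are the corresponding eigenvalues of $a$.

For an algebraic representation $\rho$ of $\mathrm{GL}_n(\C)$, let $E_\rho$ be the bundle on $X$ associated with $\Tl$. Let $\check E_\rho$ be the bundle on $\PP^n$ associated with $T_{\PP^n}$.

\begin{theorem}\label{t:rr}
For every $\rho$,
\[\chi(X,E_\rho)=\frac{e(M)}{n+1}\,\chi(\PP^n,\check E_\rho)+\sum_{i=1}^s\delta_\rho(\Lambda_i).\]
\end{theorem}

\begin{proof}
By Proposition \ref{p:split}(2),
\[\Td(T_X)=\Td(\Tl)\,\frac{x}{1-e^{-x}},\]
and $x$ annihilates the terms of positive degree in $\ch(E_\rho)\Td(\Tl)$. As $n\geq2$, the coefficient of $x^n$ in $x/(1-e^{-x})$ is $B_n/n!$. Hence
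\[\int_X\ch(E_\rho)\Td(T_X)=\int_X\ch(E_\rho)\Td(\Tl)+\dim(\rho)\,\frac{B_n}{n!}\int_Xx^n.\]
The first term is $\kappa\,\chi(\PP^n,\check E_\rho)$, by Proposition \ref{p:split}(1) and Riemann--Roch on $\PP^n$. Since $B_n=0$ for odd $n\geq3$, we have $(-1)^{n-1}B_n/n=\zeta(1-n)$. By Proposition \ref{p:split}(3), the second term is
\[\dim(\rho)\,\zeta(1-n)\sum_i\frac{d(\Lambda_i)}{|F_i|}.\]

Now fix a cusp, and let $(a,Z)$ correspond to $g\in\cT$ as in Lemma \ref{l:boundary}. By \S\ref{ss:flat}, the bundle $E_\rho|_Z$ has a smooth frame on which $a$ acts by the constant matrix $\rho(1\oplus A_g)$. So $\ch_a(E_\rho|_Z)=\tr\rho(1\oplus A_g)$. The bundle $T_Z$ is trivial. The normal bundle of $Z$ in $U$ is the sum of $\nu|_Z$ and of trivial line bundles, on which $a$ acts by the eigenvalues $\mu\neq1$ of $A_g$. The integral over $Z$ in \eqref{e:kawasaki} is therefore
\[
\frac{\tr\rho(1\oplus A_g)}{\prod_{\mu\neq1}(1-\mu^{-1})}\int_Z\frac1{1-\lambda_g^{-1}e^{-c_1(\nu)}}
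=\frac{\tr\rho(1\oplus A_g)\;d_g\,\Phi_{f_g}(\lambda_g)}{\prod_{\mu\neq1}(1-\mu^{-1})},
\]
by Lemma \ref{l:boundary}(2). Summing these terms and comparing with Definition \ref{d:defect} gives the formula.
\end{proof}

\begin{example}
The first one-cusped surface of Deraux and Stover \cite{DS} has $e(M)=6$, and its cusp is a nilmanifold of degree $12$. Theorem \ref{t:rr} gives $\chi(X,\cO_X)=6/3-12/12=1$. This agrees with their values $p_g=q=1$.
\end{example}

\section{Proofs of the main theorems}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{t:defect}]
We have $\check E_{\rho_k}=\Omega^k_{\PP^n}\oplus\Omega^{k-1}_{\PP^n}$. For $1\leq k\leq n$, its Euler characteristic is $(-1)^k+(-1)^{k-1}=0$. Theorem \ref{t:rr} then gives $\sum_i\delta_k(N_i)=\chi(X,E_{\rho_k})\in\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nil}]
By Theorem \ref{t:defect} and \eqref{e:nil}, the number $\binom{n+1}{k}\zeta(1-n)\,d$ is an integer for $1\leq k\leq n$. Hence $m_n\zeta(1-n)\,d\in\Z$, that is, $b_n$ divides $d$. The second assertion is Theorem \ref{t:rr} for the trivial representation.
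\end{proof}

\begin{proof}[Proof of Theorem \ref{t:refl}]
Put $r=\sum_ir(N_i)$. Since $n$ is odd, nilmanifolds have zero defect. By the von Staudt--Clausen theorem, $v_2(B_{n-1})=-1$. Theorem \ref{t:defect} and Lemma \ref{l:refl} therefore give
\[2^{3+v_2(n-1)}\ \big|\ a_k\,r\qquad\text{for }1\leq k\leq n.\]
As $a_1=n-1$, we find that $8$ divides $r$. Moreover $a_k\equiv\binom{n+1}{k}\pmod 2$. If $n+1$ is not a power of $2$, then $m_n$ is odd, so some $a_k$ with $1\leq k\leq n$ is odd. This gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $n$ be even. Then $m_n$ is odd and $v_2(B_n/n)\leq-2$, so $4$ divides $b_n$. By Theorem \ref{t:nil}, no nilmanifold of odd degree bounds geometrically. Every odd degree occurs by \S\ref{ss:compute}.

Let $n$ be odd. For odd $\ell$, the manifold $N_\ell$ of Lemma \ref{l:examples} has $r(N_\ell)\equiv4\pmod 8$. By Theorem \ref{t:refl}, it does not bound geometrically.

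In both cases we have used that the type of the holonomy and the numbers $d$ and $r$ depend only on the fundamental group. The same fact shows that the members of each family are pairwise non-homeomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
We apply the Hattori--Stong theorem \cite{Hat,Stong}. It states that a linear form $\int$ on the rational polynomials of weighted degree $n$ in the Chern classes comes from a closed stably almost complex $2n$-manifold if and only if
\begin{equation}\label{e:HS}
\int S(e^{x_1}-1,e^{x_2}-1,\dots)\prod_j\frac{x_j}{1-e^{-x_j}}\in\Z
\end{equation}
for every monomial $S$ in the elementary symmetric functions $\sigma_1,\sigma_2,\dots$. Here the $x_j$ are the Chern roots.

In our case the roots are $h$, repeated $n+1$ times, and $x$. Since $hx=0$, the left side of \eqref{e:HS} is the sum of the two values obtained by setting $x=0$ and $h=0$. Put $\kappa=e/(n+1)$. The two conditions in \eqref{e:cong} imply that $m_n\kappa\in\Z$.

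For $S=1$ we get $\kappa+\zeta(1-n)d$, which is an integer by assumption. Let $S=\sigma_{k_1}\cdots\sigma_{k_j}$ with $j\geq1$. The value at $x=0$ is
\[\kappa\prod_{i=1}^j\binom{n+1}{k_i}\cdot\chi\big(\PP^n,(\cO(1)-\cO)^{k_1+\dots+k_j}\big).\]
It vanishes if some $k_i>n$, and otherwise it is an integer multiple of $m_n\kappa$. The value at $h=0$ vanishes unless all the $k_i$ equal $1$. In that case it is $\int xe^x(e^x-1)^{j-1}$, an integer combination of the integers $\int xe^{kx}=(-k)^{n-1}d$. So \eqref{e:HS} holds for every $S$.
\end{proof}

\end{document}
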